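\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\title{A short proof of Derksen's formula for the $G$-stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Con}{{\mathcal C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vv}{\operatorname{val}_t}

\begin{document}

\begin{abstract}
Derksen expressed the $G$-stable rank of a complex tensor as an optimization problem involving the spectral norms of its flattenings. We prove this formula directly from the power series definition, for arbitrary positive weights and for both real and complex tensors. The proof minimizes one function over tuples of contractions. It uses the singular value decomposition, Jensen's inequality and compactness, and needs neither invariant theory nor a duality theorem.
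\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tensors and their ranks}
We will give an elementary proof of the optimization formula for the $G$-stable rank. This rank was introduced by Derksen \cite{Derksen} as a real-valued refinement of Tao's slice rank, and he used it to improve upper bounds for cap sets.

Let $K$ be a field and $V_i=K^{n_i}$ for $i=1,\dots,d$. The group $G=\GL(V_1)\times\cdots\times\GL(V_d)$ acts on $V=V_1\otimes\cdots\otimes V_d$. We write $[s]=[s_1,\dots,s_d]$ for the standard basis vectors of $V$. The support $\supp(v)$ of $v=\sum_s v_s[s]$ is the set of all $s$ with $v_s\neq0$. The $i$-th flattening $\Phi_i(v)$ is the matrix whose $j$-th row lists the entries $v_s$ with $s_i=j$. A {\em slice} is a tensor with a flattening of rank $1$, and the {\em slice rank} $\srk(v)$ is the least number of slices that add up to $v$.

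Throughout the paper, $v\in V$ is nonzero and $\alpha=(\alpha_1,\dots,\alpha_d)\in\R^d_{>0}$.

\subsection{The $G$-stable rank}
For a nonzero power series with scalar or vector coefficients, $\vv$ denotes the lowest exponent of $t$ that occurs in it. Following \cite{Derksen}, we write $G(K[[t]])$ for the set of tuples $g(t)=(g_1(t),\dots,g_d(t))$ in which $g_i(t)$ is an $n_i\times n_i$ matrix over $K[[t]]$ with nonzero determinant. The determinant does not have to be a unit.

\begin{definition}[\cite{Derksen}]\label{def:rank}
The $G$-stable $\alpha$-rank of $v$ is
$$
\rk^G_\alpha(v)=\inf_{g(t)}\mu_\alpha(g(t),v),\qquad\mbox{where}\quad
\mu_\alpha(g(t),v)=\frac{\sum_{i=1}^d\alpha_i\vv(\det g_i(t))}{\vv(g(t)\cdot v)}
$$
and $g(t)$ runs over the elements of $G(K[[t]])$ with $\vv(g(t)\cdot v)>0$. We omit $\alpha$ when all $\alpha_i$ are $1$.
\end{definition}

The choice $g_i(t)=tI$ shows that this number is finite. It is constant on $G$-orbits, because $\mu_\alpha(g(t),h\cdot v)=\mu_\alpha(g(t)h,v)$ for $h\in G$.

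\subsection{The formula for real and complex tensors}
For $K=\R$ or $K=\C$, let $\|\cdot\|$ be the Euclidean norm and let $\|A\|_\sigma$ be the largest singular value of a matrix $A$. Our goal is the following theorem, which for $K=\C$ is \cite[Theorem 5.2]{Derksen}.

\begin{theorem}\label{theo:main}
If $K=\R$ or $K=\C$, then
$$
\rk^G_\alpha(v)=\sup_{g\in G}F_\alpha(g\cdot v),\qquad\mbox{where}\quad
F_\alpha(w)=\min_i\frac{\alpha_i\|w\|^2}{\|\Phi_i(w)\|_\sigma^2}.
$$
\end{theorem}

To prove it, we fix $r>0$ and try to minimize
\begin{equation}\label{eq:psi}
\psi_v(g)=\frac{\|g\cdot v\|^r}{\prod_{i=1}^d|\det g_i|^{\alpha_i}}
\qquad\mbox{on}\qquad
\Con=\{g\in G\mid \|g_i\|_\sigma\leq1\mbox{ for all $i$}\}.
\end{equation}
Both sides of the formula are thresholds for this problem. The identity is a minimizer exactly when $r\leq F_\alpha(v)$ (Lemma~\ref{lem:identity}). A minimizer exists when $r<\rk^G_\alpha(v)$, and none exists when $r>\rk^G_\alpha(v)$ (Lemma~\ref{lem:exists}). Since $\Con$ is closed under multiplication, a minimizer $g$ can be moved to the identity by replacing $v$ with $g\cdot v$, and the theorem follows. The whole proof is in Section~\ref{sec:proof}.

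\begin{example}
Let $v=[2,1,1]+[1,2,1]+[1,1,2]\in\C^{2\times2\times2}$ and $\alpha=(1,1,1)$, as in \cite{Derksen}. Here $\|v\|^2=3$ and $\|\Phi_i(v)\|_\sigma^2=2$, so $F_\alpha(v)=\frac32$. Lemma~\ref{lem:identity} says that
$$
\|g\cdot v\|\geq\sqrt3\,|\det g_1\det g_2\det g_3|^{2/3}\qquad\mbox{for all $g\in\Con$.}
$$
Equality holds for $g_1=g_2=g_3=\operatorname{diag}(t,1)$ with $0<t\leq1$. This curve has $\mu_\alpha=\frac32$, so $\rk^G(v)=\frac32$.
\end{example}

\subsection{Relation to earlier work}
Derksen approximates $\alpha$ by rational vectors $\beta$ and translates the inequality $\rk^G_\beta(v)\geq p/q$ into the semistability of a vector in the representation
$$
\textstyle(V^{\otimes p}\otimes\det^{-q\beta})\oplus V_1^{n_1}\oplus\cdots\oplus V_d^{n_d}.
$$
This step uses the Hilbert--Mumford criterion \cite{MFK,Kempf}. He then applies the Kempf--Ness theorem \cite{KN}. Sakabe, Do\u{g}an and Walter \cite[Section V-D]{SDW} recently deduced the formula from a general minimax theorem for moment polytopes. That theorem rests on the duality theory which Hirai \cite{Hirai} developed using gradient flows on Hadamard manifolds. Our proof needs none of these results, and it has no auxiliary representation, flow or dual program.

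Several of the ideas have a history. A power of $\psi_v$ is one summand of the squared norm in Derksen's representation. We replace his other summands by the constraint $g\in\Con$, which is the main simplification. Minimizing a norm and differentiating at the minimum is the method of Kempf and Ness. Reducing to diagonal matrices by compactness of the unitary group goes back to Richardson's proof of the Hilbert--Mumford criterion (see \cite{Birkes}, and \cite{BL} for a self-contained account of the real theory). The closest recent argument that we know is that of Yan and Gan \cite[Section 2]{YG}. They scale tensors toward prescribed marginals using singular values and a first variation, together with convex minimax and an entropy regularization. Lovitz \cite[Section 4]{Lovitz} avoids the Kempf--Ness theorem in another problem by maximizing a determinant.

In \cite{Derksen}, invariant theory also underlies the reduction to $1$-parameter subgroups, the lower bound in terms of the slice rank, and the invariance under field extension. For completeness, Section~\ref{sec:fields} gives direct proofs of these as well. The arguments there adapt known ones, and Theorem~\ref{theo:main} does not depend on them.

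\section{The $G$-stable rank and contractions}\label{sec:proof}

\subsection{Diagonal matrices}
A {\em weighting} is an array $x$ of real numbers $x(i,j)\geq0$, where $1\leq i\leq d$ and $1\leq j\leq n_i$. We put
$$
|x|=\sum_{i=1}^d\alpha_i\sum_{j=1}^{n_i}x(i,j)\qquad\mbox{and}\qquad x[s]=\sum_{i=1}^dx(i,s_i).
$$
Let $t^x$ be the tuple whose $i$-th member is the diagonal matrix with entries $t^{x(i,j)}$, so that $t^x\cdot[s]=t^{x[s]}[s]$. The following observation holds over every field.

\begin{lemma}\label{lem:diagonal}
For every $h\in G$ and every weighting $x$ we have
$$
\rk^G_\alpha(v)\min_{s\in\supp(h\cdot v)}x[s]\leq|x|.
$$
\end{lemma}
\begin{proof}
Both sides are continuous and homogeneous of degree $1$ in $x$, so we may assume that $x$ has integer entries. If the minimum is $0$ there is nothing to prove. Otherwise the inequality says that $\rk^G_\alpha(v)\leq\mu_\alpha(t^xh,v)$, which is true by definition.
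\end{proof}

\subsection{The minimization problem}
For the rest of this section, $K$ is $\R$ or $\C$. Fix $r>0$ and define $\psi_v$ and $\Con$ by (\ref{eq:psi}). The function $\psi_v$ is positive and continuous. Let $U\subseteq G$ be the compact group of tuples of unitary matrices (orthogonal matrices if $K=\R$).

By the singular value decomposition, the elements of $\Con$ are exactly the products $g=u'e^{-x}u$, where $u,u'\in U$, $x$ is a weighting, and $e^{-x}$ is the value of $t^x$ at $t=1/e$. For such a product we have
\begin{equation}\label{eq:svd}
\psi_v(g)=e^{|x|}\Big(\sum_s|(u\cdot v)_s|^2\,e^{-2x[s]}\Big)^{r/2}.
\end{equation}

\begin{lemma}\label{lem:identity}
The identity minimizes $\psi_v$ on $\Con$ if and only if $r\leq F_\alpha(v)$.
\end{lemma}
\begin{proof}
Rescale $v$ so that $\|v\|=1$, and put $\sigma_i=\|\Phi_i(v)\|_\sigma$. We have to show that $\psi_v\geq1$ on $\Con$ if and only if $r\sigma_i^2\leq\alpha_i$ for all $i$.

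Suppose that $\psi_v\geq1$ on $\Con$. Fix $i$ and a unit vector $y\in V_i$ with $\|y^*\Phi_i(v)\|=\sigma_i$. For $0<\varepsilon<1$, define $g\in\Con$ by $g_i=(I-\varepsilon yy^*)^{1/2}$ and $g_k=I$ for $k\neq i$. Since $\Phi_i(g\cdot v)=g_i\Phi_i(v)$, we have $\|g\cdot v\|^2=1-\varepsilon\sigma_i^2$. Therefore
$$
1\leq\psi_v(g)^2=\frac{(1-\varepsilon\sigma_i^2)^r}{(1-\varepsilon)^{\alpha_i}}=1+(\alpha_i-r\sigma_i^2)\varepsilon+O(\varepsilon^2),
$$
which gives $r\sigma_i^2\leq\alpha_i$.

Conversely, suppose that $r\sigma_i^2\leq\alpha_i$ for all $i$, and let $g=u'e^{-x}u\in\Con$. The numbers $p_s=|(u\cdot v)_s|^2$ add up to $1$. The matrix $\Phi_i(u\cdot v)$ differs from $\Phi_i(v)$ by unitary factors, so the squared length $\sum_{s:\,s_i=j}p_s$ of its $j$-th row is at most $\sigma_i^2$. It follows that
$$
r\sum_sp_s\,x[s]=r\sum_{i,j}x(i,j)\sum_{s:\,s_i=j}p_s\leq\sum_{i,j}r\sigma_i^2\,x(i,j)\leq|x|.
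$$
Jensen's inequality applied to (\ref{eq:svd}) now gives $\psi_v(g)\geq\exp\big(|x|-r\sum_sp_s\,x[s]\big)\geq1$.
\end{proof}

\begin{lemma}\label{lem:exists}
The function $\psi_v$ attains a minimum on $\Con$ if $r<\rk^G_\alpha(v)$, and does not if $r>\rk^G_\alpha(v)$.
\end{lemma}
\begin{proof}
Put $\rho=\rk^G_\alpha(v)$ and suppose that $r<\rho$. By (\ref{eq:svd}), there is a sequence $e^{-x^{(k)}}u^{(k)}\in\Con$ along which $\psi_v$ tends to its infimum. After passing to a subsequence, $u^{(k)}$ converges to some $u\in U$. So there is a $c>0$ such that $|(u^{(k)}\cdot v)_s|\geq c$ for all $s\in\supp(u\cdot v)$ and all large $k$. For each $k$, Lemma~\ref{lem:diagonal} provides an $s\in\supp(u\cdot v)$ with $x^{(k)}[s]\leq|x^{(k)}|/\rho$. Keeping only this term in (\ref{eq:svd}), we get for large $k$ that
$$
\psi_v\big(e^{-x^{(k)}}u^{(k)}\big)\geq c^r\,e^{(1-r/\rho)|x^{(k)}|}.
$$
The left side is bounded, so $|x^{(k)}|$ is bounded. As all $\alpha_i$ are positive, a subsequence of $x^{(k)}$ converges to a weighting $x$. Then $e^{-x}u\in\Con$ is a minimizer.

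Now suppose that $r>\rho$. Choose $g(t)\in G(K[[t]])$ such that $m=\vv(g(t)\cdot v)$ and $m_i=\vv(\det g_i(t))$ satisfy $\sum_i\alpha_im_i<rm$. These valuations do not change if we delete from $g(t)$ all terms of degree greater than $\max\{m,m_1,\dots,m_d\}$, or if we multiply each $g_i(t)$ by a small positive constant. So we may assume that $g(t)$ is polynomial and lies in $\Con$ for all small real $t>0$. Then $\psi_v(g(t))=O(t^{rm-\sum_i\alpha_im_i})$ tends to $0$ with $t$. Since $\psi_v$ is positive, it has no minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $w\in G\cdot v$ and take $r=F_\alpha(w)>0$. By Lemma~\ref{lem:identity}, $\psi_w$ has a minimum on $\Con$. So Lemma~\ref{lem:exists} gives $F_\alpha(w)\leq\rk^G_\alpha(w)=\rk^G_\alpha(v)$.

Next, take any $r$ with $0<r<\rk^G_\alpha(v)$. By Lemma~\ref{lem:exists}, $\psi_v$ has a minimizer $g\in\Con$. For $h\in\Con$ we have $hg\in\Con$ and
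$$
\psi_{g\cdot v}(h)=\psi_v(hg)\prod_{i=1}^d|\det g_i|^{\alpha_i}.
$$
Hence the identity minimizes $\psi_{g\cdot v}$, and $F_\alpha(g\cdot v)\geq r$ by Lemma~\ref{lem:identity}. Letting $r$ increase to $\rk^G_\alpha(v)$ completes the proof.
\end{proof}

\subsection{Kronecker products}
For $w\in W_1\otimes\cdots\otimes W_d$, let $v\boxtimes w$ be the product $v\otimes w$ regarded as a tensor with the $d$ factors $V_i\otimes W_i$. The next result follows from the formula just as in \cite[Theorem 5.4]{Derksen}.

\begin{corollary}\label{cor:product}
Let $w\neq0$, $\beta\in\R^d_{>0}$ and $\alpha\beta=(\alpha_1\beta_1,\dots,\alpha_d\beta_d)$. Over $\R$ or $\C$ we have $\rk^G_{\alpha\beta}(v\boxtimes w)\geq\rk^G_\alpha(v)\rk^G_\beta(w)$.
\end{corollary}
\begin{proof}
The Euclidean and spectral norms are multiplicative under Kronecker products, so $F_{\alpha\beta}(v'\boxtimes w')\geq F_\alpha(v')F_\beta(w')$. If $v'$ and $w'$ run over the orbits of $v$ and $w$, then $v'\boxtimes w'$ stays in the orbit of $v\boxtimes w$. Now take suprema.
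\end{proof}

\section{The $G$-stable rank over other fields}\label{sec:fields}

\subsection{Reduction to $1$-parameter subgroups}
Let $K$ be any field. A {\em cover} of $v$ is a pair $(h,x)$, where $h\in G$ and $x$ is a weighting with $x[s]\geq1$ for all $s\in\supp(h\cdot v)$. Its {\em cost} is $|x|$. The following statement contains \cite[Theorem 2.4]{Derksen}, where $K$ is assumed to be perfect. We use the Smith normal form in the way that Mumford uses Iwahori's decomposition in \cite[Chapter 2, \S1]{MFK}, while keeping track of the order of vanishing.

\begin{theorem}\label{theo:cover}
The rank $\rk^G_\alpha(v)$ is the minimal cost of a cover of $v$. The infimum in Definition~\ref{def:rank} is attained by a $1$-parameter subgroup $h^{-1}t^yh$, where $h\in G$ and $y$ is an integer weighting.
\end{theorem}
\begin{proof}
Every cover costs at least $\rk^G_\alpha(v)$ by Lemma~\ref{lem:diagonal}. Suppose that $g(t)\in G(K[[t]])$ and $m=\vv(g(t)\cdot v)>0$. By the Smith normal form, $g(t)=a(t)\,t^y\,b(t)$, where $y$ is an integer weighting and all $a_i(t),b_i(t)$ are invertible over $K[[t]]$. Then $m=\vv(t^yb(t)\cdot v)$ and $\mu_\alpha(g(t),v)=|y|/m$. For $s\in\supp(b(0)\cdot v)$, the $s$-entry of $t^yb(t)\cdot v$ has valuation exactly $y[s]$, so $y[s]\geq m$. Thus $(b(0),y/m)$ is a cover of cost $\mu_\alpha(g(t),v)$, and $\rk^G_\alpha(v)$ is the infimum of the costs.

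There are only finitely many supports. For each of them the admissible $x$ form a rational polyhedron in the nonnegative orthant, and $|x|$ is minimized at a vertex. So there is a cover $(h,x)$ of minimal cost with $x$ rational. If $N$ is a positive common denominator, then $\mu_\alpha(h^{-1}t^{Nx}h,v)\leq|x|=\rk^G_\alpha(v)$.
\end{proof}

\subsection{Comparison with the slice rank}
The inequalities of \cite[Corollary 3.7 and Proposition 4.9]{Derksen} now amount to Lov\'asz's theorem on covers of $d$-partite hypergraphs (see \cite{AHK}). We recall the proof by random thresholds, a version of which appears in \cite[Section 4]{Methawisal}.

\begin{corollary}
If $d\geq2$, then $\frac2d\srk(v)\leq\rk^G(v)\leq\srk(v)$.
\end{corollary}
\begin{proof}
Take $\alpha=(1,\dots,1)$. A cover with values in $\{0,1\}$ writes $v$ as a sum of at most $|x|$ slices. Conversely, given a sum of slices, assign to each slice a flattening of rank $1$. In each $V_i$, give weight $1$ to a basis of the sum of the corresponding column spaces, and complete it to a basis with vectors of weight $0$. So $\srk(v)$ is the minimal cost of a cover with values in $\{0,1\}$. This proves the second inequality.

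There are random variables $z_1,\dots,z_d$, each uniform on $[0,1]$, whose sum is always $d/2$. Indeed, for a uniform $z$ we can use pairs $z,1-z$ and, if $d$ is odd, one triple $z,\{z+\frac12\},1-\{2z\}$, where braces denote fractional parts. Given a cover $(h,x)$, put $x'(i,j)=1$ if $x(i,j)\geq2z_i/d$, and $x'(i,j)=0$ otherwise. If $x'[s]=0$ then $x[s]<1$, so $(h,x')$ is a cover. Its expected cost is at most $\frac d2|x|$, which proves the first inequality.
\end{proof}

\subsection{Field extensions}
Our last statement is \cite[Theorem 2.5]{Derksen}. The proof is Kempf's uniqueness argument \cite{Kempf}, written out for covers. Methawisal \cite[Proposition 3.5]{Methawisal} uses the same argument for a quadratic cost, and credits Barez with a version for support functionals.

\begin{theorem}\label{theo:extension}
If $K$ is perfect and $L$ is any field containing $K$, then $\rk^G_\alpha(v)$ is the same over $K$ and over $L$.
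\end{theorem}
\begin{proof}
Write $\rho_K,\rho_L,\rho_{\overline K}$ for the ranks over $K$, $L$ and an algebraic closure $\overline K$ of $K$. For fixed $x$, the condition that $(h,x)$ is a cover consists of polynomial equations in $h$ over $K$, together with $\prod_i\det h_i\neq0$. By the Nullstellensatz, a solution over $L$ yields one over $\overline K$. So $\rho_{\overline K}\leq\rho_L\leq\rho_K$, and it suffices to find a cover over $K$ of cost $\rho_{\overline K}$.

Work over $\overline K$. A cover $(h,x)$ defines a filtration of each $V_i$: for $a\in\R$, let $V_i^a$ be spanned by those columns of $h_i^{-1}$ whose index $j$ has $x(i,j)\geq a$. The filtrations determine the weights in each factor up to order, and the covering condition reads
$$
v\in\sum_{a_1+\cdots+a_d\geq1}V_1^{a_1}\otimes\cdots\otimes V_d^{a_d}.
$$
So any bases adapted to the same filtrations give a cover with the same weights, up to order.

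Among the covers of cost $\rho_{\overline K}$, call those minimizing $\sum_{i,j}x(i,j)^2$ {\em optimal}. They exist, because the weightings that occur form a finite union of compact polytopes. Any two flags in a vector space have a common adapted basis. Hence the filtrations of two optimal covers come from optimal covers $(h,x)$ and $(h,x')$ with the same $h$. Then $(h,\frac12(x+x'))$ is a cover of the same cost, and strict convexity forces $x=x'$. So all optimal covers have the same filtrations.

The Galois group of $\overline K/K$ fixes $v$ and permutes the optimal covers, so it preserves each subspace $V_i^a$ of these filtrations. It therefore fixes the reduced echelon basis of $V_i^a$, which has entries in $K$ because $K$ is perfect. Thus we can choose adapted bases over $K$, and these give the required cover.
\end{proof}

The entries of two tensors in characteristic $0$ generate a field that embeds into $\C$. So Theorem~\ref{theo:extension} extends Corollary~\ref{cor:product} to all fields of characteristic $0$.

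\section{Conclusion and further directions}
Over $\R$ and $\C$, the $G$-stable rank is the exponent $r$ at which the function (\ref{eq:psi}) stops having a minimum on the tuples of contractions. Derksen's formula is the first order condition at such a minimum. The constant $c$ in the proof of Lemma~\ref{lem:exists} comes from compactness and is not explicit. An explicit value would bound the condition numbers of a minimizer. It would be interesting to compare such a bound with the algorithms for the $G$-stable rank of Do\u{g}an, Sakabe and Walter \cite{DSW}.

\end{document}
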